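\documentclass[twoside]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wap}{{\operatorname{WAP}}}
\newcommand{\vnten}{\mathbin{\overline\otimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Products of weakly almost periodic functionals\\ on the measure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Daws that the weakly almost periodic
elements of a commutative Hopf von Neumann algebra form a C$^*$-algebra.  The
theorem applies, in particular, to the dual of the measure algebra of a locally
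compact group.  Averaging over finite partitions shows that a translate of a
product is a weak$^*$-limit of convex combinations of products of translates.
The classical theorems of Eberlein--\v{S}mulian and Krein then finish the proof.
\end{abstract}

\section{Introduction}

A bounded continuous function on a locally compact group $G$ is \emph{weakly
almost periodic} when its orbit under translation is relatively weakly compact.
It has been known since Eberlein's paper \cite{eb} that such functions form a
C$^*$-algebra, $\wap(G)$.  Two facts account for closure under multiplication:
a translate of a product is the product of the translates, and in a commutative
C$^*$-algebra the product of two weakly convergent sequences converges weakly.

Now let $\mc A$ be a Banach algebra, acting on its dual by
$\ip{a\cdot F}{b}=\ip{F}{ba}$.  Then $\wap(\mc A)$ denotes the set of
$F\in\mc A^*$ for which the operator $\mc A\rightarrow\mc A^*$,
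$a\mapsto a\cdot F$, is weakly compact.  For $\mc A=L^1(G)$ this gives back
$\wap(G)$, by a result of \"Ulger, \cite{ulger}.  Daws proved in
\cite[Theorem~4]{daws1} that $\wap(\mc A)$ is a C$^*$-algebra whenever $\mc A$
is the predual of a commutative Hopf von Neumann algebra, the main example being
the measure algebra $M(G)$.  The difficulty is that the first of the two facts
above is lost.  There are in general too few point masses to translate by, and
if $a$ is merely a normal state, then $F\mapsto a\cdot F$ is not multiplicative.

We know of four proofs.  The original one writes functionals as coefficients of
representations on reflexive spaces, by the theorem of Young and Kaiser, builds
a theory of corepresentations on such spaces, and multiplies these using a
reflexive tensor norm.  Runde, \cite{runde}, also factors through reflexive
spaces, and then uses Haagerup tensor products; his proof covers subhomogeneous
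algebras as well.  Faal, Khosravi and Ebrahimi Vishki,
\cite[Theorems~3.5 and~4.2]{fkv}, lift the coproduct to the universal
representation and study norm convergence of rows and columns of slices; compare
also \cite{daws3}.  The shortest of the four, and the closest to ours, can be
read off from \cite[Section~4]{daws2}, where the idea is credited to a referee.
There the separately continuous functions on the square of the spectrum are
shown to embed, multiplicatively, in the von Neumann tensor square, and
$\wap(\mc A)$ is identified with their preimage under the coproduct.  That
argument uses the Arens products, Grothendieck's theorem on pointwise
compactness, Johnson's theorem on the measurability of separately continuous
functions, and a Fubini theorem for such functions.

Our idea is that the lost fact survives up to convex combinations.  For a normal
state $a$, we show that $a\cdot(F_1F_2)$ lies in the weak$^*$-closed convex hull
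of
\[ \{ (c\cdot F_1)(c\cdot F_2) : c \text{ is a normal state} \}. \]
This holds for all $F_1$ and $F_2$, with no compactness assumption, and needs
only orthogonal projections in an $L^2$ space.  After this the classical argument
applies, with Krein's theorem taking care of the convex hull, just as it does
when one identifies $\wap(G)$ with $\wap(\ell^1(G))$ for discrete $G$.  Thus we
never have to represent a weakly compact operator, either through a reflexive
space or by a separately continuous function.

The ingredients are all familiar.  The passage from $F$ to the slices of its
coproduct is used in \cite{daws1} and \cite{runde}, averaging over finite
partitions is a standard device in the study of operators on $L^1$ (see
\cite[Chapter~III]{du}), and the treatment of products of sequences is the
classical one.  Our contribution is to notice that Lemma~\ref{average} joins
them into a proof.

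In Section~2 we fix definitions and recall why $M(G)$ is an example.  The whole
proof is in Section~3.  All dual pairings $\ip{\cdot}{\cdot}$ are bilinear, and
$\chi_A$ is the indicator function of a set $A$.

\section{Hopf von Neumann algebras}

Every commutative von Neumann algebra has the form $L^\infty(X)$, with predual
$L^1(X)$, where $X$ is a disjoint union of finite measure spaces $X_i$; see
\cite[Chapter~III]{tak}.  We write $L^\infty(X\times X)$ for the von Neumann
tensor product $L^\infty(X)\vnten L^\infty(X)$, which is the $\ell^\infty$-sum of
the algebras $L^\infty(X_i\times X_j)$.  We do not assume that $X$ is
$\sigma$-finite.  However, each member of $L^1(X)$ lives on countably many of the
$X_i$, so the usual Fubini theorem applies to the integrals over $X\times X$
below.  The set of normal states is
\[ \mc S = \Big\{ a\in L^1(X) : a\geq 0,\ \int_X a = 1 \Big\}. \]
For $U\in L^\infty(X\times X)$ and $a\in L^1(X)$, the \emph{slice}
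$U[a]\in L^\infty(X)$ is given by
\[ U[a](s) = \int_X U(s,t)\, a(t) \ dt, \quad\text{that is,}\quad
\ip{U[a]}{b} = \ip{U}{b\otimes a} \quad (b\in L^1(X)). \]

\subsection{Commutative Hopf von Neumann algebras}

A \emph{commutative Hopf von Neumann algebra} is a pair $(L^\infty(X),\Delta)$
in which $\Delta:L^\infty(X)\rightarrow L^\infty(X\times X)$ is a normal
$*$-homomorphism satisfying $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$.
The formula $\ip{F}{b*a}=\ip{\Delta(F)}{b\otimes a}$ makes $L^1(X)$ a Banach
algebra, and the action of this algebra on its dual is by slices:
\begin{equation}\label{action}
a\cdot F = \Delta(F)[a] \qquad (a\in L^1(X),\ F\in L^\infty(X)).
\end{equation}

For completeness, we recall from \cite[Section~2.1]{daws1} how $M(G)$ arises in
this way; this is needed only for Corollary~\ref{measures}.  It is the predual
of the commutative von Neumann algebra $\mc M=C_0(G)^{**}$.  Any
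$*$-homomorphism from a C$^*$-algebra into a von Neumann algebra extends to a
normal $*$-homomorphism on the bidual, \cite[Chapter~III, Section~2]{tak}.  So
the inclusion of $C_0(G\times G)=C_0(G)\otimes_{\min}C_0(G)$ in
$\mc M\vnten\mc M$ extends to
$\pi:C_0(G\times G)^{**}\rightarrow\mc M\vnten\mc M$.  Testing on elementary
tensors shows that the preadjoint of $\pi$ sends $\mu\otimes\lambda$ to the Radon
product of the measures $\mu$ and $\lambda$.  The bounded continuous functions on
$G\times G$, acting on measures by integration, form a $*$-subalgebra of
$C_0(G\times G)^{**}$.  For $f\in C_0(G)$, let $\Phi(f)$ be the function
$(s,t)\mapsto f(st)$, and let $\Delta$ be the normal extension to $\mc M$ of the
$*$-homomorphism $\pi\Phi$.  Then, with $*$ denoting convolution,
\[ \ip{\Delta(F)}{\mu\otimes\lambda} = \ip{F}{\mu*\lambda}
\qquad (\mu,\lambda\in M(G)) \]
for $F\in C_0(G)$, and hence, by weak$^*$-density, for all $F\in\mc M$.  As
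convolution is associative, $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$.

\section{Weakly almost periodic functionals}

We first compare the slices of a product with the products of the slices.

\begin{lemma}\label{average}
Let $U,V\in L^\infty(X\times X)$ and $a\in\mc S$.  Then $(UV)[a]$ is a
weak$^*$-limit of convex combinations of members of
$K=\{ U[c]\,V[c] : c\in\mc S \}$.
\end{lemma}
\begin{proof}
Let $\mu$ be the probability measure with density $a$.  If $\mu(A)>0$, put
$a_A=\mu(A)^{-1}\chi_A\, a\in\mc S$.  Direct the finite measurable partitions $P$
of $X$ by refinement, and set
\[ U_P = \sum_{A\in P} U[a_A]\otimes\chi_A, \qquad
V_P = \sum_{A\in P} V[a_A]\otimes\chi_A, \]
omitting $\mu$-null cells from all sums.  As the cells are disjoint,
\[ (U_PV_P)[a] = \sum_{A\in P} \mu(A)\, U[a_A]\, V[a_A], \]
which is a convex combination of members of $K$.  We show that this net converges
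weak$^*$ to $(UV)[a]$.  As $\mc S$ spans $L^1(X)$, it is enough to test against
$b\in\mc S$.

Let $\nu$ be the probability measure with density $b$, and let $H_P$ be the
closed subspace of $L^2(\nu\times\mu)$ consisting of the functions
$\sum_{A\in P} f_A\otimes\chi_A$ with $f_A\in L^2(\nu)$.  The orthogonal
projection onto $H_P$ takes the $\mu$-average, in the second variable, over each
cell.  It therefore sends $U$ to $U_P$ and $V$ to $V_P$.  The subspaces $H_P$
increase with $P$, and their union is dense, as it contains the indicator
function of every measurable rectangle.  Hence $U_P\rightarrow U$ and
$V_P\rightarrow V$ in $L^2(\nu\times\mu)$, and the Cauchy--Schwarz inequality
gives
\[ \ip{(U_PV_P)[a]}{b} = \int U_PV_P \ d(\nu\times\mu) \longrightarrow
\int UV \ d(\nu\times\mu) = \ip{(UV)[a]}{b}. \qedhere \]
\end{proof}

\subsection{Application to weakly almost periodic elements}

We use the following textbook results, for which see
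\cite[Theorems~V.6.1 and~V.6.4]{ds}.

\begin{theorem}
Let $K$ be a subset of a Banach space.
\begin{enumerate}
\item (Eberlein--\v{S}mulian) $K$ is relatively weakly compact if and only if
every sequence in $K$ has a weakly convergent subsequence.
\item (Krein) If $K$ is relatively weakly compact, then its norm-closed convex
hull is weakly compact.
\end{enumerate}
\end{theorem}

\begin{theorem}[Daws]\label{main}
For every commutative Hopf von Neumann algebra $(L^\infty(X),\Delta)$, the space
$\wap(L^1(X))$ is a C$^*$-subalgebra of $L^\infty(X)$.
\end{theorem}
\begin{proof}
Let $\mc W$ be the set of $U\in L^\infty(X\times X)$ for which the operator
$a\mapsto U[a]$ is weakly compact.  By (\ref{action}), $\wap(L^1(X))$ is the
preimage of $\mc W$ under the $*$-homomorphism $\Delta$, so it suffices to show
that $\mc W$ is a C$^*$-algebra.

The weakly compact operators form a norm-closed subspace, and hence so does
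$\mc W$.  Each member of the unit ball of $L^1(X)$ can be written as
$\sum_{k=0}^3 i^k t_k a_k$ with $t_k\in[0,1]$ and $a_k\in\mc S$.  So $U\in\mc W$
if and only if $U[\mc S]$ is relatively weakly compact.  As $U^*[a]=U[a]^*$ for
$a\in\mc S$, and the involution is weakly continuous, $\mc W$ is self-adjoint.

Let $U,V\in\mc W$, and let $K$ be as in Lemma~\ref{average}.  We claim that $K$
is relatively weakly compact.  Given a sequence $(c_n)$ in $\mc S$, the
Eberlein--\v{S}mulian theorem lets us pass to a subsequence for which
$U[c_n]\rightarrow f$ and $V[c_n]\rightarrow g$ weakly.  Identify $L^\infty(X)$
with $C(\Omega)$, where $\Omega$ is its spectrum.  Both sequences are bounded and
converge pointwise on $\Omega$, so $U[c_n]V[c_n]\rightarrow fg$ boundedly and
pointwise.  Every functional on $C(\Omega)$ is a finite measure, so by dominated
convergence $U[c_n]V[c_n]\rightarrow fg$ weakly.  The claim follows, again by the
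Eberlein--\v{S}mulian theorem.

By Krein's theorem, the norm-closed convex hull $D$ of $K$ is weakly compact.  It
is then weak$^*$-compact, and so weak$^*$-closed.  Lemma~\ref{average} now gives
$(UV)[\mc S]\subseteq D$, and therefore $UV\in\mc W$.
\end{proof}

Applying this to the example in Section~2.1, we obtain the following.

\begin{corollary}\label{measures}
For every locally compact group $G$, the space $\wap(M(G))$ is a
C$^*$-subalgebra of $C_0(G)^{**}$.
\end{corollary}

\begin{remark}
The companion result for almost periodic functionals, \cite[Theorem~1]{daws1},
follows in the same way, with no appeal to the approximation property.  If
$U[\mc S]$ and $V[\mc S]$ are relatively norm compact, then so is $K$, by
continuity of multiplication.  Its closed convex hull $D$ is then norm compact,
by Mazur's theorem, \cite[Theorem~V.2.6]{ds}, and again
$(UV)[\mc S]\subseteq D$.
\end{remark}

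\end{document}
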